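\documentclass[11pt,a4paper]{amsart}

\usepackage[text={155mm,225mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\tors}{\mathrm{tors}}

\begin{document}

\title[The fixed point property for powers of a manifold]
{Simply-connected manifolds with the fixed point property whose squares do not have it}
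\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every even dimension $n\geq 46$ we construct a closed, smooth, simply-connected manifold $M$ such that every self-map of $M$ has a fixed point, while some self-map of $M\times M$ has none. This answers a question recorded by Brown in 1982.

For every $r\geq 2$ we also construct, in all sufficiently large even dimensions, a manifold whose $k$th Cartesian power has the fixed point property exactly when $k<r$.
\end{abstract}

\maketitle

\section{Introduction}

A space $Y$ has the \emph{fixed point property} if every continuous map $Y\to Y$ has a fixed point. Write $Y^k$ for the $k$th Cartesian power of $Y$. The fixed point property passes to retracts, so
\[ \mathcal{F}(Y):=\{k\geq 1 \mid Y^k \text{ has the fixed point property}\} \]
is an initial segment of the positive integers. We shall show that every finite nonempty initial segment is of this form for a closed, simply-connected manifold.

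Kuratowski \cite{Kur} asked in 1930 whether the product of two Peano continua with the fixed point property has that property. Lopez \cite{Lop} showed that the answer is no, even for finite polyhedra. Bredon \cite{Bre} gave further examples. He attached cells to two copies of an odd-dimensional sphere along homotopy classes of coprime orders, and showed that the product of the resulting complexes retracts onto the sphere. Husseini \cite{Hus} then found two closed manifolds with the fixed point property whose product does not have it.

In Husseini's examples the two factors are different. For polyhedra one can make the factors equal by taking their one-point union, but this is not possible for manifolds. The following question appears in Brown's survey \cite{Bro}.

\medskip
\emph{If a closed manifold $M$ has the fixed point property, must $M\times M$ have it too?}
\medskip

Kwasik and Sun \cite{KS} took up this question, and constructed manifolds with the fixed point property whose \emph{symmetric} squares do not have it. To our knowledge the question for Cartesian squares has remained open.

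Our approach comes from an idea that Conway, Crowley, Powell and Sixt \cite{CCPS} used to distinguish stably diffeomorphic manifolds. The hyperbolic form on $\Z^2$ has exactly two isotropic lines. A linear function on it therefore determines, up to signs, a pair of integers $\{a,b\}$, although only $\gcd(a,b)$ and $ab$ survive stabilisation. For suitable coprime $a$ and $b$, they realised this algebra by surgery over $\CP^\infty$. They obtained a $4s$-manifold $N_{a,b}$ with a class $z$ of degree two and a hyperbolic basis $x,y$ of $H^{2s}$ such that $z^s=ax+by$.

The same algebra constrains Lefschetz numbers. A self-map of $N_{a,b}$ of degree zero kills $ax+by$ and sends $H^{2s}$ into one of the two isotropic lines. Its Lefschetz number is thus congruent to $1$ modulo $a$ or modulo $b$, according to which line is used. One map cannot use both lines, so it cannot exploit the fact that $\gcd(a,b)=1$. We construct manifolds with the same feature, but for which a self-map of the square can use a different line in each factor.

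\begin{theorem}\label{thm:square}
For every even $n\geq 46$ there is a closed, smooth, simply-connected $n$-manifold $M$ such that $M$ has the fixed point property and $M\times M$ does not.
\end{theorem}

With $r$ lines in place of two, the failure can be postponed to any given power.

\begin{theorem}\label{thm:powers}
Fix $r\geq 2$. For every sufficiently large even $n$ there is a closed, smooth, simply-connected $n$-manifold $M$ with $\mathcal{F}(M)=\{1,\dots,r-1\}$.
\end{theorem}

Here is an outline for $r=2$. We start with a principal $S^3$-bundle $R$ over an odd-dimensional sphere. The manifold $M=M_{(a,b)}$ contains two copies of $R$, whose fundamental classes span a group $\Z^2$. Every map $R\to M$ sends the fundamental class, modulo torsion, to one of the two axes of this group. These are our isotropic lines. The manifold $M$ retracts onto the first copy of $R$ away from the primes dividing $a$, and onto the second away from the primes dividing $b$. When $a$ and $b$ are coprime, it follows that $M\times M$ retracts onto a diagonal copy of $R$, and $R$ does not have the fixed point property. Most of the work goes into ensuring that, when $a,b>1$, no self-map of $M$ itself has Lefschetz number zero.

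Besides \cite{CCPS}, we borrow three ideas. Attaching cells along classes of coprime orders to obtain a retraction of a product is due to Bredon \cite{Bre}. Assembling local maps into a rational $H$-space is a method of Zabrodsky \cite{Zab}. Restricting self-maps by means of relations in rational homotopy theory is a standard device, used for example by Arkowitz and Lupton \cite{AL}.

\begin{remark}
A closed, smooth manifold of odd dimension has a nowhere zero vector field, and so does not have the fixed point property. The restriction to even $n$ is therefore necessary. We do not claim that $46$ is the least possible dimension.
\end{remark}

\subsection*{Organisation}
Section~\ref{sec:R} introduces the manifold $R$. Section~\ref{sec:M} states Theorem~\ref{thm:main}, deduces Theorems~\ref{thm:square} and~\ref{thm:powers} from it, and constructs the manifolds. Section~\ref{sec:maps} studies their self-maps and proves Theorem~\ref{thm:main}.

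\subsection*{Conventions}
Manifolds are smooth, and (co)homology is integral unless other coefficients are shown. We write $Y^{(t)}$ for the $t$-skeleton of $Y$. We write $Y_{(p)}$ and $Y_\Q$ for the localisation at a prime $p$ and the rationalisation of a simply-connected space \cite{HMR}. Square brackets denote Whitehead products, and $\ad(\sigma)\tau:=[\sigma,\tau]$. The Lefschetz number of $f$ is $L(f)$. By the Lefschetz theorem, a self-map of a closed manifold with $L(f)\neq0$ has a fixed point.

\section{A sphere bundle and its retractions}\label{sec:R}

In this section we define $R$ and give a criterion for a finite complex to retract onto it up to homotopy. Fix an odd, squarefree integer $Q>1$, and an integer $\ell\geq 8$ that is divisible by $2(p-1)$ for every prime $p\mid Q$. In particular $\ell$ is even.

\subsection{The $e$-invariant and the manifold $R$}
The complex $e$-invariant is a homomorphism from each odd stable stem to $\Q/\Z$. We use the following result on Toda's $\alpha$-family; see \cite[\S12]{Ada} and \cite{Gra}.

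\begin{theorem}\label{thm:alpha}
For every odd prime $p$ and every $t\geq1$, the group $\pi_{2t(p-1)+2}(S^3)$ contains an element of order $p$ whose complex $e$-invariant has order $p$.
\end{theorem}

Summing over the primes dividing $Q$, we obtain elements
\[ \alpha\in\pi_{\ell+2}(S^3) \quad\text{and}\quad \beta\in\pi_{2\ell+2}(S^3) \]
of order $Q$ such that $e(\beta)$ also has order $Q$. Let $R$ be the total space of the principal $S^3$-bundle over $S^{\ell+3}$ with clutching function $\alpha$. It is a closed manifold on which $-1\in S^3$ acts without fixed points. It has a cell structure
\[ R=S^3\cup_\alpha D^{\ell+3}\cup D^{\ell+6}, \]
and $H^*(R)$ is an exterior algebra on classes $x$ and $y$ of degrees $3$ and $\ell+3$. Let $\gamma\in\pi_{2\ell+2}(R)$ be the image of $\beta$. Since $S^3$ is a group, a self-map of $S^3$ of degree $s$ acts on every homotopy group as multiplication by $s$.

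\begin{lemma}\label{lem:R}
The following assertions hold.
\begin{enumerate}[(i)]
\item If a self-map of $R$ sends $x$ to $sx$ and $y$ to $ty$, then $s\equiv t \pmod Q$.
\item The element $\gamma$ has order $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), make the map cellular. The boundary map $H_{\ell+3}(R)\cong\pi_{\ell+3}(R,S^3)\to\pi_{\ell+2}(S^3)$ is natural, so $s\alpha=t\alpha$.

For (ii), the kernel of $\pi_{2\ell+2}(S^3)\to\pi_{2\ell+2}(R)$ is the image of the boundary map of the bundle, defined on $\pi_{2\ell+3}(S^{\ell+3})$. By Freudenthal's theorem every element of this group is a suspension $\Sigma\delta$, and its boundary is $\pm\alpha\circ\delta$.

We claim that $e(\alpha\circ\delta)=0$. There is a map from the suspended mapping cone of $\alpha\circ\delta$ to that of $\alpha$ which is the identity on $S^4$. Extend a generator of $\widetilde K(S^4)$ over the second space and pull it back to the first. The second space has smaller dimension than the first, so the top component of the Chern character of the pullback is zero. This proves the claim. Since $e(\beta)$ has order $Q$, no nonzero multiple of $\beta$ lies in the kernel.
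\end{proof}

\subsection{From local retractions to a global one}

\begin{lemma}\label{lem:local}
Let $Y$ be a finite, connected complex and let $i\colon R\to Y$ be a map. Suppose that for every prime $p$ there is a map $g_p\colon Y\to R_{(p)}$ such that $g_p\circ i$ is homotopic to the localisation map. Then there is a map $g\colon Y\to R$ with $g\circ i\simeq\Id_R$.
\end{lemma}

\begin{proof}
Put $P:=K(\Z,3)\times K(\Z,\ell+3)$ and $G:=[Y,P]=H^3(Y)\oplus H^{\ell+3}(Y)$. The map $(x,y)\colon R\to P$ is a rational equivalence. Its homotopy fibre is simply-connected and has finite homotopy groups. Let $R\to R'\to P$ be the Moore--Postnikov factorisation in which the fibre $\Phi$ of $R'\to P$ retains these groups in degrees at most $\dim Y$. Every map $Y\to R'$ lifts to $R$.

There is a finite set $\Sigma$ of primes with $\Phi\simeq\prod_{p\in\Sigma}\Phi_{(p)}$. By comparing fibres over $P$, we see that $R'$ is the homotopy pullback of
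\[ P\longrightarrow\prod_{p\in\Sigma}P_{(p)}\longleftarrow\prod_{p\in\Sigma}R'_{(p)}. \]
Hence a class in $G$ lifts to $R$ provided that, for each $p\in\Sigma$, its image in $G_{(p)}=[Y,P_{(p)}]$ lifts to $R'_{(p)}$.

Next we show that this local condition is a congruence condition. The fibration $R'_{(p)}\to P_{(p)}$ is classified by a map $\psi$ to the classifying space of the identity component of the monoid of self-equivalences of $\Phi_{(p)}$. This classifying space is simply-connected and has finitely many nonzero homotopy groups, all finite. So there are only finitely many homotopy classes of maps into it from $P_{(p)}\times P_{(p)}$. Regard $P_{(p)}$ as a topological abelian group, and set
\[ \psi_N(u,v):=\psi(u+Nv) \quad\text{for } N\in\Z. \]
Then $\psi_N\simeq\psi_{N'}$ for some $N>N'$. Precomposing with $(u,v)\mapsto(u-N'v,v)$ gives $\psi_{N_p}\simeq\psi_0$, where $N_p:=N-N'>0$. Thus two elements of $G_{(p)}$ that agree modulo $N_pG_{(p)}$ induce equivalent fibrations over $Y$. One of them lifts to $R'_{(p)}$ if and only if the other does.

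The map $g_p$ determines a class $\xi_p\in G_{(p)}$ which lifts to $R'_{(p)}$ and satisfies $i^*\xi_p=(x,y)$. So $(x,y)$ lies in the image of $i^*$ after localising at any prime, and therefore $(x,y)=i^*\xi_0$ for some $\xi_0\in G$. Let $G^0\subseteq G$ be the kernel of $i^*$. Then $\xi_p-\xi_0\in G^0_{(p)}$. By the Chinese remainder theorem there is $\xi\in\xi_0+G^0$ that agrees with $\xi_p$ modulo $N_pG^0_{(p)}$ for all $p\in\Sigma$. This class lifts to a map $g'\colon Y\to R$. The composite $g'\circ i$ is the identity on cohomology, so it is a homotopy equivalence. Let $g$ be $g'$ followed by a homotopy inverse of $g'\circ i$.
\end{proof}

\section{The manifolds $M_\bfa$}\label{sec:M}

We state the main result in Section~\ref{sub:statement}. The construction then has three steps. In Section~\ref{sub:X} we build a complex $X$ with few self-maps. In Section~\ref{sub:K} we enlarge it without changing its rational homotopy type. In Section~\ref{sub:surgery} we realise the enlarged complex by surgery on a complex projective space.

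\subsection{The fixed point property for powers of $M_\bfa$}\label{sub:statement}
Let $r\geq2$ and let $\bfa=(a_1,\dots,a_r)$ be a tuple of odd, squarefree, positive integers, not all equal to $1$. Define
\[ Q:=\lcm(a_1,\dots,a_r) \quad\text{and}\quad b_j:=Q/a_j. \]
Choose $\ell$ and $R$ as in Section~\ref{sec:R}, and set $d:=2\ell+3$.

\begin{theorem}\label{thm:main}
Let $m\geq2\ell+7$ be such that $Q$ does not divide $m+1+r(r-5)$. The closed, simply-connected $2m$-manifold $M=M_\bfa$ of Section~\ref{sub:surgery} has the following properties, for every $k\geq1$.
\begin{enumerate}[(1)]
\item If $\gcd(a_{j_1},\dots,a_{j_k})=1$ for some indices $j_1,\dots,j_k$, not necessarily distinct, then $M^k$ retracts onto a copy of $R$. In particular $M^k$ does not have the fixed point property.
\item Otherwise every self-map of $M^k$ has nonzero Lefschetz number. In particular $M^k$ has the fixed point property.
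\end{enumerate}
\end{theorem}

For example, $M_{(3,5)}$ has the fixed point property and $M_{(1,15)}$ does not. As in \cite{CCPS}, two pairs with the same product and the same greatest common divisor behave differently.

\begin{proof}[Proof of Theorem~\ref{thm:square}, assuming Theorem~\ref{thm:main}]
Write $n=2m$, so that $m\geq23$. Let $p$ be the least prime with $p\geq5$ such that $3p\nmid m-5$. Take $r=2$, $\bfa=(3,p)$ and $\ell=2(p-1)$. Since $m+1+r(r-5)=m-5$, it only remains to check that $m\geq2\ell+7=4p+3$.

This is clear if $p=5$. If $p=7$ then $15\mid m-5$, so $m\geq35$. If $p\geq11$, Bertrand's postulate gives a prime $p'\geq7$ with $p/2<p'<p$. Then $15p'\mid m-5$, so $m>7p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}, assuming Theorem~\ref{thm:main}]
Write $n=2m$. Let $p_1,\dots,p_{r-1}$ be the first $r-1$ odd primes. Let $p_r$ be the least larger prime that does not divide $m+1+r(r-5)$. By Chebyshev's estimate for the product of the primes below a given bound, $p_r=O(\log m)$. Put
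\[ a_j:=\prod_{i\neq j}p_i \quad\text{and}\quad \ell:=2\prod_{i}(p_i-1). \]
Then $\ell=O(\log m)$, so Theorem~\ref{thm:main} applies for large $m$. Any $r-1$ of the $a_j$ have a common prime factor, whereas $\gcd(a_1,\dots,a_r)=1$.
\end{proof}

\subsection{Construction of the complex $X$}\label{sub:X}
Let $R_1,\dots,R_r$ be copies of $R$, with bottom spheres $S^3_j\subseteq R_j$. Let $\zeta\in\pi_2$ and $\sigma_j\in\pi_3$ be the inclusions of the summands of
\[ \CP^1\vee S^3_1\vee\dots\vee S^3_r. \]
In the homotopy groups of this wedge of spheres define
\begin{align*}
\kappa_j&:=[[\zeta,\sigma_j],[\zeta,\sigma_j]] &&\in\pi_7,\\
\omega_{ij}&:=\ad(\sigma_i)^3\sigma_j+[\kappa_i,\sigma_j]+[\kappa_j,\sigma_i] &&\in\pi_9 \quad (i<j),\\
\theta_j&:=\ad(\sigma_j)^\ell\zeta+\sigma_j\circ(b_j\beta) &&\in\pi_{d-1}.
\end{align*}
Let $X'$ be obtained from $\CP^\infty\vee R_1\vee\dots\vee R_r$ by attaching a $10$-cell along each $\omega_{ij}$. Let $X$ be obtained from $X'$ by attaching a $d$-cell along each $\theta_j$. Write $\ol X:=X/\CP^\infty$, and let $z\in H^2(X)$ be the generator dual to $\zeta$. We also regard $z$ as a map to $\CP^\infty$.

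All cellular differentials of $X$ vanish. The cells outside $\CP^\infty$ have dimensions
\begin{equation}\label{eq:dims}
3,\quad 10,\quad \ell+3,\quad \ell+6,\quad d,
\end{equation}
and there are respectively $r$, $\binom r2$, $r$, $r$ and $r$ of them. They lie in a subcomplex on which $z^2=0$, so they form a basis of the kernel of $z_*\colon H_*(X)\to H_*(\CP^\infty)$. No two of the numbers \eqref{eq:dims} differ by $2$. Hence multiplication by $z$ is zero on $H^*(X,\CP^\infty)$.

Put $R_j^+:=R\cup_{b_j\gamma}D^d$. By Lemma~\ref{lem:R}, the attaching map $b_j\gamma$ has order $a_j$. Collapsing every wedge summand except $R_j$ kills all the Whitehead products above, and sends $\theta_j$ to $b_j\gamma$. We can therefore choose maps
\[ c_j\colon\ol X\to R_j^+ \]
such that $c_j$ is the identity on $R_j$, has degree one on the $j$th $d$-cell, and is constant on the other copies of $R$ and the other $d$-cells.

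We need to know that certain Whitehead products are nonzero. Let
\[ W:=\CP^\infty\vee S^3_1\vee\dots\vee S^3_r. \]

\begin{lemma}\label{lem:lie}
The following assertions hold.
\begin{enumerate}[(i)]
\item If $u,v\in\pi_3(W)\otimes\Q=\Q^r$ are linearly independent, then $[u,v]$ and $\ad(u)^3v$ are nonzero in $\pi_*(W)\otimes\Q$.
\item The elements $\ad(\sigma_i)^3\sigma_j$ and $[\kappa_i,\sigma_j]$, for all ordered pairs $i\neq j$, are linearly independent in $\pi_9(W)\otimes\Q$.
\item The map $\pi_t(W)\to\pi_t(X)$ is an isomorphism for $t\leq8$. For $t=9$ its kernel is generated by the $\omega_{ij}$.
\item The elements $\ad(\sigma_j)^\ell\zeta$ are linearly independent in $\pi_{d-1}(X')\otimes\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under the map $\pi_{*+1}(W)\otimes\Q\to H_*(\Omega W;\Q)$, Whitehead products become graded commutators up to sign. The rational loop homology of a wedge of simply-connected spaces is the free product of the loop homologies of the summands; see \cite{FHT}. Thus
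\[ H_*(\Omega W;\Q)=\Q\langle\zeta,\sigma_1,\dots,\sigma_r\rangle/(\zeta^2),\qquad |\zeta|=1,\quad|\sigma_j|=2. \]
This algebra has a basis consisting of the words with no two adjacent letters $\zeta$.

For (i), extend $u,v$ to a basis of $\Q^r$. The two elements then contain the words $uv$ and $u^3v$ with nonzero coefficients. For (ii), the elements contain the words $\sigma_i^3\sigma_j$ and $\zeta\sigma_i\zeta\sigma_i\sigma_j$ respectively, so they are nonzero. They are homogeneous of pairwise distinct multidegrees in the letters, so they are independent.

Assertion (iii) holds because $X$ is obtained from $W$ by attaching the $10$-cells and cells of dimension at least $\ell+3\geq11$.

For (iv), each term of each $\omega_{hi}$ involves two different $3$-spheres. So $X'$ retracts onto $\CP^\infty\vee R_j$ by a map killing $\sigma_i$ for $i\neq j$. Rationally this space retracts onto $\CP^\infty\vee S^3_j$. There $\ad(\sigma_j)^\ell\zeta$ is nonzero, since it contains the word $\sigma_j^\ell\zeta$.
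\end{proof}

\subsection{Adding torsion}\label{sub:K}
A manifold containing a skeleton of $X$ also has Poincar\'e dual homology classes in high degrees, and these contribute to Lefschetz numbers. The next lemma will let us control their contribution modulo the primes dividing $Q$.

\begin{lemma}\label{lem:K}
There is a complex $K$, obtained from $X$ by attaching finitely many cells of dimensions between $4$ and $d+3$, with the following properties.
\begin{enumerate}[(i)]
\item The inclusion $X\to K$ is a rational equivalence.
\item The maps $X\to\ol X$, $X\to X_\Q$ and $z\colon X\to\CP^\infty$ extend over $K$.
\item For every prime $p\mid Q$, every $t\leq d$ and every $\mu\in H_t(X;\F_p)$, there is $\hat\mu\in H_{t+2}(K;\F_p)$ such that $z\cap\hat\mu=\mu$ in $H_t(K;\F_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B:=\ol X\times\CP^\infty$. The collapse map and $z$ define a map $X\to B$. It is an isomorphism on $H_t$ for $t\leq4$, so it is $4$-connected. Let $Y$ be the homotopy pullback of
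\[ X_\Q\longrightarrow B_\Q\longleftarrow B. \]
The fibre of $Y\to B$ is a $3$-connected rational space. Hence $Y$ is simply-connected and $Y\to B$ is an isomorphism on homology with $\F_p$ coefficients. In particular, cap product with $z$ is surjective on $H_*(Y;\F_p)$. The fibre of $Y\to X_\Q$ has torsion homotopy groups. It follows that the natural map $X\to Y$ is a rational equivalence. It is also an isomorphism on $\pi_t$ for $t\leq3$, so we may assume that $Y$ is obtained from $X$ by attaching cells of dimension at least $4$.

It suffices to arrange (iii) for finitely many classes $\mu$. Choose the classes $\hat\mu$ in $Y$. They are carried by a subcomplex $K_0\supseteq X$ with finitely many further cells, all of dimension at most $d+2$. After enlarging $K_0$ by finitely many such cells, the equations $z\cap\hat\mu=\mu$ hold in $K_0$.

The map $H_*(K_0;\Q)\to H_*(Y;\Q)$ is onto. Its kernel is isomorphic to $H_*(K_0,X;\Q)$, so it is finite-dimensional and lies in degrees between $4$ and $d+2$. Suppose the kernel is nonzero, and let $t$ be its lowest degree. By the rational relative Hurewicz theorem, the kernel in degree $t$ is
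\[ H_{t+1}(Y,K_0;\Q)\cong\pi_{t+1}(Y,K_0)\otimes\Q. \]
Attach $(t+1)$-cells to $K_0$, mapping to $Y$, according to a basis of this space. This removes the kernel in degree $t$ and does not change the rational homology in other degrees. After finitely many such steps we obtain a complex $K\supseteq K_0$ with a rational equivalence $K\to Y$. It has all three properties.
\end{proof}

\subsection{Construction of the manifolds $M_\bfa$}\label{sub:surgery}
Let $m\geq2\ell+7=d+4$. Let $K_m\subseteq K$ be the union of $\CP^m$ and the cells of $K$ outside $\CP^\infty$. These cells have dimensions between $3$ and $m-1$. The stable normal bundle of $\CP^m$ is restricted from $\CP^\infty$, so pulling back along $z$ extends it over $K_m$. This makes the inclusion $\CP^m\to K_m$ a normal map.

We perform surgery below the middle dimension \cite[Chapter~1]{Wal}, once for each cell of $K_m$ outside $\CP^m$, in order of dimension. Suppose that the trace $Z$ of the surgeries performed so far maps by a homotopy equivalence to a subcomplex of $K_m$. The trace is built from its outgoing boundary $\partial_+Z$ using handles of index at least $m+2$, so $\partial_+Z\to Z$ is $(m+1)$-connected. The characteristic map of the next cell, of dimension $t<m$, therefore determines an element of $\pi_t(K_m,\partial_+Z)$. Surgery on this element adds that cell to the homotopy type of the trace.

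At the end we have a cobordism $Z\simeq K_m$ from $\CP^m$ to a closed $2m$-manifold
\[ M=M_\bfa:=\partial_+Z, \]
and an $(m+1)$-connected map $M\to K$. In particular $M$ is simply-connected. The manifold depends on choices, which we fix. The inclusion $X^{(d)}\to K$ lifts to $M$ up to homotopy. Together with Lemma~\ref{lem:K}(ii), this gives a class $z\in H^2(M)$ and maps
\[ \iota\colon X^{(d)}\to M,\qquad c\colon M\to\ol X,\qquad \rho\colon M\to X_\Q. \]
Up to homotopy, $c\circ\iota$ and $\rho\circ\iota$ are the restrictions of the collapse map and of the rationalisation map.

\begin{proposition}\label{prop:M}
The manifold $M$ has the following properties.
\begin{enumerate}[(i)]
\item The classes $z$ and $z^m$ generate $H^2(M)$ and $H^{2m}(M)$. The map $\rho$ is an isomorphism on rational homotopy and rational homology in degrees at most $m$.
\item For $t\leq d$, the map $\iota$ induces an isomorphism $H_t(X)\cong H_t(M)/\tors$.
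\item We have $\chi(M)=m+1+r(r-5)$. Moreover $H^*(M;\Q)$ is spanned by the powers of $z$ and the classes annihilated by $z$.
\item Let $p\mid Q$ be prime, let $t\geq2m-d$ and let $\eta\in H_t(M)$. If $z\cap\eta$ is divisible by $p$, then $\eta$ is divisible by $p$ in $H_t(M)/\tors$.
\end{enumerate}
\end{proposition}

\begin{proof}
The fundamental classes of $M$ and $\CP^m$ are homologous in $Z$, so $z^m$ is a generator. The rest of (i) follows from Lemma~\ref{lem:K}(i) and the connectivity of $M\to K$.

For (ii), the composite
\[ H_t(X)\xrightarrow{\iota_*}H_t(M)\xrightarrow{(c_*,z_*)}\widetilde H_t(\ol X)\oplus H_t(\CP^\infty) \]
is an isomorphism. So $\iota_*$ is split injective, and it is a rational isomorphism by (i).

For (iii), count the cells \eqref{eq:dims} and apply (i) and Poincar\'e duality. This gives
\[ \chi(M)=m+1+2\Big(\tbinom r2-2r\Big)=m+1+r(r-5). \]
The second assertion holds in degrees at most $m$ because it holds in $X$. So for $t\leq m$, the map $z\colon H^t(M;\Q)\to H^{t+2}(M;\Q)$ has rank one if $t$ is even and rank zero if $t$ is odd. By duality the same is true for all $t\leq2m-2$. This gives the assertion in the remaining degrees.

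For (iv), let $\xi\in H^{2m-t}(M)$ be Poincar\'e dual to $\eta$. Then $z\xi$ is divisible by $p$. Let $\mu\in H_{2m-t}(X)$. Since $d+2\leq m$, Lemma~\ref{lem:K}(iii) provides a class $\hat\mu\in H_{2m-t+2}(M;\F_p)$ such that
\[ \langle\xi,\iota_*\mu\rangle\equiv\langle z\xi,\hat\mu\rangle=0\pmod p. \]
By (ii), $\xi$ is divisible by $p$ modulo torsion. Hence so is $\eta$.
\end{proof}

\section{Self-maps of $M_\bfa$ and of its powers}\label{sec:maps}

Throughout this section we assume the hypotheses of Theorem~\ref{thm:main} and write $M=M_\bfa$. We first find restrictions on the action of a self-map of $M$ on homology, and then prove the theorem. Since all spaces are simply-connected, we may take all maps to be based.

\subsection{The action on homology}
For $t>0$ define
\[ \ol H_t:=\ker\big(z_*\colon H_t(M)/\tors\to H_t(\CP^\infty)\big). \]
This is a direct summand of $H_t(M)/\tors$. By Proposition~\ref{prop:M}, it vanishes for $d<t<2m-d$. For $t\leq d$ it has a basis given by the $t$-cells of $X$ outside $\CP^\infty$.

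Let $f\colon M\to M$ be a map, and define $\lambda=\lambda(f)\in\Z$ by $f^*z=\lambda z$. Then $f_*$ preserves $\ol H_t$. The quotient of $H_t(M)/\tors$ by $\ol H_t$ is zero for $t$ odd, and $f_*$ acts on it as $\lambda^{t/2}$ for $t$ even. Write $S$ and $T$ for the $r\times r$ matrices of $f_*$ on $\ol H_3$ and $\ol H_{\ell+3}$, acting on column vectors. On homotopy groups we then have
\[ f_*\zeta=\lambda\zeta \quad\text{and}\quad f_*\sigma_j=S\sigma_j:=\sum_iS_{ij}\sigma_i. \]

We will use the following instance of the naturality of the relative Hurewicz isomorphism.

\begin{lemma}\label{lem:cell}
Let $(Y,Y')$ be a $(t-1)$-connected pair of simply-connected spaces, with $3\leq t\leq d$. Let $g\colon X^{(d)}\to Y$ be a map, homotoped so that it restricts to $g'\colon X^{(t-1)}\to Y'$. Suppose that a $t$-cell of $X$ has attaching map $\theta$ and homology class $\mu$. Then $g'_*\theta$ is the image of $g_*\mu$ under
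\[ H_t(Y)\to H_t(Y,Y')\cong\pi_t(Y,Y')\to\pi_{t-1}(Y'). \]
\end{lemma}

\begin{proposition}\label{prop:maps}
Every map $f\colon M\to M$ satisfies the following.
\begin{enumerate}[(i)]
\item We have $S\equiv T\pmod Q$, and $S_{hj}T_{ij}=0$ whenever $h\neq i$. The matrix of $f_*$ on $\ol H_{\ell+6}$ has entries $S_{ij}T_{ij}$.
\item If a prime $p$ divides both $Q$ and $\lambda$, then $f_*$ is zero modulo $p$ on $\ol H_t$ for all $t>d$.
\item If $\lambda=0$, then $S$ has rank at most one and its $j$th column is divisible by $a_j$ for each $j$. Moreover $f_*$ is zero on $\ol H_{10}$ and on $\ol H_d$.
\item If $\lambda\neq0$, then $S=\lambda^2\Id$ and $T$ is diagonal. The map $f_*$ is multiplication by $\lambda^8$ on $\ol H_{10}$ and by $\lambda^{2\ell+1}$ on $\ol H_d$. Moreover $\lambda^2\equiv\lambda^{2\ell+1}\pmod Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), consider the restriction of $c_i\circ c\circ f\circ\iota$ to $R_j$. Since $\dim R<d$, it is homotopic to a map into $R\subseteq R_i^+$. This map sends $x$ to $S_{ij}x$ and $y$ to $T_{ij}y$, so Lemma~\ref{lem:R}(i) gives the congruence. Now put $x_i:=c_i^*x$ and $y_i:=c_i^*y$ in $H^*(\ol X)$. The products $x_iy_i$ form the basis of $H^{\ell+6}(\ol X)$ dual to the classes $[R_i]$, and $x_hy_i=0$ for $h\neq i$. The pullback of $x_hy_i$ under $c\circ f\circ\iota$ evaluates to $S_{hj}T_{ij}$ on $[R_j]$. The rest of (i) follows.

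For (ii), we may assume that $t\geq2m-d$. For $\eta\in H_t(M)$ we have $z\cap f_*\eta=\lambda f_*(z\cap\eta)$, so Proposition~\ref{prop:M}(iv) applies to $f_*\eta$.

We prove (iii) and (iv) together, in three steps.

\smallskip
\emph{Step 1: the matrix $S$.} The image of $\omega_{ij}$ in $\pi_9(M)$ is zero, and hence so is its image under $f_*$. By Proposition~\ref{prop:M}(i) and Lemma~\ref{lem:lie}(iii), the substitution
\[ \zeta\mapsto\lambda\zeta,\qquad \sigma_h\mapsto S\sigma_h \]
therefore takes $\omega_{ij}$ to an element $\omega'_{ij}$ of the subspace $U\subseteq\pi_9(W)\otimes\Q$ spanned by all the $\omega_{gh}$.

Suppose that $\lambda=0$. Then $\omega'_{ij}=\ad(S\sigma_i)^3S\sigma_j$ does not involve $\zeta$. By Lemma~\ref{lem:lie}(ii), every nonzero element of $U$ has a nonzero component of degree two in $\zeta$. So $\omega'_{ij}=0$. By Lemma~\ref{lem:lie}(i), any two columns of $S$ are linearly dependent. Thus $S$ has rank at most one.

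Suppose that $\lambda\neq0$. Then $f$ has degree $\lambda^m\neq0$, so it is an isomorphism on rational homology. In particular $S$ and $T$ are nonsingular. By (i) there is a permutation $\pi$ such that, for each $j$, the $j$th columns of $S$ and $T$ are nonzero only in row $\pi j$. Write $S\sigma_j=s_j\sigma_{\pi j}$. Then
\[ \omega'_{ij}=s_i^3s_j\ad(\sigma_{\pi i})^3\sigma_{\pi j}+\lambda^2s_i^2s_j[\kappa_{\pi i},\sigma_{\pi j}]+\lambda^2s_is_j^2[\kappa_{\pi j},\sigma_{\pi i}]. \]
By Lemma~\ref{lem:lie}(ii), this lies in $U$ only if $\pi i<\pi j$ and the three coefficients are equal. This holds for all $i<j$, so $\pi$ is the identity and $s_j=\lambda^2$ for all $j$. Thus $S=\lambda^2\Id$ and $T$ is diagonal.

\smallskip
\emph{Step 2: the groups $\ol H_{10}$ and $\ol H_d$.} Let $D$ and $E$ be the matrices of $f_*$ on these groups. Apply Lemma~\ref{lem:cell} to $c\circ f\circ\iota$, with $t=10$ and $Y'=\bigvee_jS^3_j$. The class $\zeta$ maps to zero, and we obtain
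\[ \ad(S\sigma_i)^3S\sigma_j=\sum_{g<h}D_{gh,ij}\ad(\sigma_g)^3\sigma_h. \]
Apply the lemma again to $\rho\circ f\circ\iota$, with $t=d$ and $Y'=X'_\Q$. The torsion terms of the $\theta_j$ map to zero, and we obtain
\[ \lambda\ad(S\sigma_j)^\ell\zeta=\sum_iE_{ij}\ad(\sigma_i)^\ell\zeta\quad\text{in }\pi_{d-1}(X')\otimes\Q. \]
By Lemma~\ref{lem:lie}(ii) and (iv), these equations determine $D$ and $E$. By Step~1, both matrices are zero if $\lambda=0$. If $\lambda\neq0$, then $D=\lambda^8\Id$ and $E=\lambda^{2\ell+1}\Id$.

\smallskip
\emph{Step 3: the congruences.} Apply Lemma~\ref{lem:cell} to $c_i\circ c\circ f\circ\iota$, with $t=d$ and $(Y,Y')=(R_i^+,R)$. The class $\zeta$ maps to $\pi_2(R)=0$, so $\theta_j$ maps to $S_{ij}b_j\gamma$. Therefore $S_{ij}b_j\gamma=E_{ij}b_i\gamma$. By Lemma~\ref{lem:R}(ii),
\[ S_{ij}b_j\equiv E_{ij}b_i\pmod Q. \]
If $\lambda=0$, then $E=0$ and so $a_j\mid S_{ij}$. If $\lambda\neq0$, then taking $i=j$ shows that $\lambda^2\equiv\lambda^{2\ell+1}$ modulo each $a_j$, and hence modulo $Q$.
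\end{proof}

\begin{corollary}\label{cor:nonzero}
If $\lambda(f)\neq0$, then $L(f)\neq0$.
\end{corollary}

\begin{proof}
Suppose first that a prime $p\mid Q$ divides $\lambda$. By Proposition~\ref{prop:maps}(i), (ii) and (iv), the map $f_*$ is zero modulo $p$ on every $\ol H_t$. Hence $L(f)\equiv1\pmod p$.

Otherwise $\lambda$ is a unit modulo $Q$. Then $\lambda^\ell\equiv1\pmod Q$ by the choice of $\ell$, and the congruence in Proposition~\ref{prop:maps}(iv) gives $\lambda\equiv1\pmod Q$. By parts (i) and (iv) of that proposition, every eigenvalue $\nu$ of $f_*$ in a degree $t\leq m$ is an integer congruent to $1$ modulo $Q$. By Poincar\'e duality, the eigenvalues in degree $2m-t$ are the numbers $\lambda^m/\nu$. They are rational eigenvalues of an integer matrix, so they are integers, and they too are congruent to $1$. Therefore
\[ L(f)\equiv\chi(M)=m+1+r(r-5)\not\equiv0\pmod Q.\qedhere \]
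\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $i\colon R\to M^k$ be the map whose $u$th component is the restriction of $\iota$ to $R_{j_u}$. Given a prime $p$, choose $u$ with $p\nmid a_{j_u}$, and write $j=j_u$. The element $b_j\gamma$ has order prime to $p$, so the localisation $R\to R_{(p)}$ extends over $R_j^+$. The composite
\[ M^k\xrightarrow{\mathrm{pr}_u}M\xrightarrow{c_j\circ c}R_j^+\longrightarrow R_{(p)} \]
is a map $g_p$ as in Lemma~\ref{lem:local}. So there is $g\colon M^k\to R$ with $g\circ i\simeq\Id_R$.

Since $2\dim R<\dim M$, we may assume that $i$ is an embedding. By the homotopy extension property we may then assume that $g\circ i=\Id_R$. Let $\tau$ be the action of $-1\in S^3$ on $R$. The self-map $i\circ\tau\circ g$ of $M^k$ has no fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
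Let $F=(F_1,\dots,F_k)$ be a self-map of $M^k$. Let $F_{uv}\colon M\to M$ be the restriction of $F_u$ to the $v$th factor, and let $\lambda_{uv}$ and $S^{uv}$ be its invariants $\lambda$ and $S$. Write $z_v$ for the class $z$ of the $v$th factor. Then
\[ F_u^*z=\sum_v\lambda_{uv}z_v. \]
The $(m+1)$st power of this class is zero. For $v\neq w$, the coefficient of $z_v^mz_w$ in that power is $(m+1)\lambda_{uv}^m\lambda_{uw}$. So for each $u$ at most one $\lambda_{uv}$ is nonzero. If there is one, we call $u$ \emph{regular} and denote the corresponding $v$ by $\varphi(u)$. Otherwise we call $u$ \emph{degenerate}.

\smallskip
\emph{Step 1: regular indices.} We claim that if $u$ is regular and $w\neq\varphi(u)$, then $F_{uw}$ is zero on rational cohomology in positive degrees. This is clear for the powers of $z$. Suppose that $z\xi=0$. Then $z_{\varphi(u)}\cdot F_u^*\xi=0$. Restrict this equation to the product of the factors $\varphi(u)$ and $w$. Its K\"unneth component in $H^2\otimes H^{|\xi|}$ says that $z\otimes F_{uw}^*\xi=0$. The claim now follows from Proposition~\ref{prop:M}(iii).

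\smallskip
\emph{Step 2: degenerate indices.} We claim that if $u$ is degenerate, then there is an index $j(u)$ such that, for every $v$, all rows of $S^{uv}$ other than row $j(u)$ vanish modulo $Q$.

Each $S^{uv}$ has rank at most one, by Proposition~\ref{prop:maps}(iii). Homotopy classes coming from different factors of $M^k$ have zero Whitehead product. By Proposition~\ref{prop:M}(i) and Lemma~\ref{lem:lie}(i) and (iii), a column of $S^{uv}$ and a column of $S^{uw}$ are therefore linearly dependent when $v\neq w$. So the images of all the $S^{uv}$ lie in a single line in $\Q^r$.

If this line is a coordinate axis, the claim holds. If it is not, every nonzero column of $S^{uv}$ has at least two nonzero entries. By Proposition~\ref{prop:maps}(i), the corresponding column of the matrix $T$ of $F_{uv}$ is zero, and so the column of $S^{uv}$ vanishes modulo $Q$. In this case any $j(u)$ will do.

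\smallskip
\emph{Step 3: the choice of a prime.} There are at most $k$ degenerate indices. By hypothesis there is therefore a prime $p\mid Q$ that divides $a_{j(u)}$ for every degenerate $u$. We claim that
\begin{equation}\label{eq:product}
S^{uv}S^{u'v'}\equiv0\pmod p\quad\text{whenever $u$ and $u'$ are degenerate.}
\end{equation}
Indeed, modulo $p$ the image of $S^{u'v'}$ lies in the axis $j(u')$. Column $j(u')$ of $S^{uv}$ is divisible by $a_{j(u')}$, by Proposition~\ref{prop:maps}(iii).

Let $C\subseteq\{1,\dots,k\}$ be the union of the cycles of the partially defined map $\varphi$, and let $C'$ be its complement. For $t>0$, consider the integer block matrix
\[ \mathbf{A}_t:=\big((F_{uv})_*\colon H_t(M)/\tors\to H_t(M)/\tors\big)_{u,v\in C'}. \]

\smallskip
\em{Step 4:}\normalfont\ \emph{$\mathbf{A}_t$ is nilpotent modulo $p$ for $t\neq\ell+6$.} It suffices to prove this separately for the block matrices induced on the subgroups $\ol H_t$ and on the quotients by them.

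A block of the $2k$th power of either matrix is a sum of products indexed by sequences $u_0,\dots,u_{2k}$ in $C'$. By Step~1, such a product is zero unless $u_{s+1}=\varphi(u_s)$ whenever $u_s$ is regular and $s<2k$. Since $C'$ contains no cycle of $\varphi$, one of $u_0,\dots,u_{k-1}$ is then degenerate, and so is one of $u_k,\dots,u_{2k-1}$. Hence every nonzero product contains at least two blocks from degenerate rows.

A block from a degenerate row is zero on the quotient by $\ol H_t$. By Proposition~\ref{prop:maps}(ii) and (iii), it is zero modulo $p$ on $\ol H_t$ unless $t\in\{3,\ell+3,\ell+6\}$. For $t=3$, the blocks from regular rows are scalar by Proposition~\ref{prop:maps}(iv), so the product vanishes modulo $p$ by \eqref{eq:product}. Finally $\mathbf{A}_{\ell+3}\equiv\mathbf{A}_3\pmod p$ by Proposition~\ref{prop:maps}(i).

\smallskip
\emph{Step 5: the Lefschetz number.} Let $I\subseteq H^*(M;\Q)$ be the ideal of classes of positive degree, and let
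\[ A:=\bigoplus_{s\geq0}I^s/I^{s+1} \]
be the associated graded algebra. It retains the cohomological grading, which we use to define Lefschetz numbers. The corresponding algebra for $M^k$ is $A^{\otimes k}$, and $F$ induces an algebra endomorphism $\Psi$ of it with $L(\Psi)=L(F)$. The algebra $A^{\otimes k}$ is generated by $k$ copies of $I/I^2$. The component of $\Psi$ from the $u$th copy to the $v$th is induced by $F_{uv}^*$.

If $u\in C$, then Step~1 shows that $\Psi$ maps the $u$th tensor factor to the $\varphi(u)$th, by the map induced by $F_{u\varphi(u)}^*$. So $\Psi$ restricts to an endomorphism $\Psi_C$ of the subalgebra $A^{\otimes C}$. It also induces an endomorphism $\Psi'$ of the quotient algebra $A^{\otimes C'}$. Filter $A^{\otimes C}\otimes A^{\otimes C'}$ by the degree in the first factor. The map induced by $\Psi$ on the associated graded space is $\Psi_C\otimes\Psi'$, and hence
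\[ L(F)=L(\Psi_C)\,L(\Psi'). \]

The map $\Psi_C$ is a tensor product of maps composed with a permutation of the factors. Its Lefschetz number is the product, over the cycles $(u_1,\dots,u_s)$ of $\varphi$, of the numbers
\[ L(F_{u_1u_2}\circ F_{u_2u_3}\circ\dots\circ F_{u_su_1}). \]
Each of these composites has $\lambda\neq0$. So $L(\Psi_C)\neq0$ by Corollary~\ref{cor:nonzero}.

It remains to consider $\Psi'$. The space $I/I^2$ is zero in degree $\ell+6$, because $H^{\ell+6}(M;\Q)$ is spanned by a power of $z$ and the products $c^*(x_iy_i)$. Every eigenvalue of $\Psi'$ on the generators of $A^{\otimes C'}$ is therefore an eigenvalue of some $\mathbf{A}_t$ with $t\neq\ell+6$. Fix a maximal ideal $\mathfrak p$ containing $p$ in the ring of all algebraic integers. By Step~4, these eigenvalues lie in $\mathfrak p$. Every eigenvalue of $\Psi'$ in positive degree is a product of eigenvalues on the generators, so it also lies in $\mathfrak p$. Thus $L(\Psi')\equiv1\pmod{\mathfrak p}$.

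Both factors are nonzero, so $L(F)\neq0$.
\end{proof}

\end{document}
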